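\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Id}{{\rm Id}}

\begin{document}
\title{\bf A short proof that the principal minor map \\ has closed image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An elementary proof is given of the theorem of Lin and Sturmfels that the
vectors of principal minors of complex $n{\times}n$-matrices form a closed set.
It consists of choosing a matrix of least norm in each fiber and rescaling.
The argument applies without change to real matrices and to matrices with
prescribed zeros.
\end{abstract}

\section{Introduction}

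Which lists of $2^n$ numbers are the principal minors of an
$n{\times}n$-matrix? This is the assignment problem of Holtz and Schneider
\cite{HSn}. For complex symmetric matrices, defining equations were proposed by
Holtz and Sturmfels \cite{HS}, and Oeding \cite{O} proved that they suffice. For
arbitrary matrices, Al Ahmadieh and Vinzant \cite{AV} gave a criterion in terms of
factorizations of polynomials. That an answer by equations alone exists for arbitrary
complex matrices is a theorem of Lin and Sturmfels \cite[Theorem~1]{LS}. The purpose
of this note is to give a short proof of that theorem.

For an $n{\times}n$-matrix $A$ and a subset $I$ of $[n]=\{1,\ldots,n\}$, write
$A_I=\det(a_{ij})_{i,j\in I}$, with $A_\emptyset=1$. The
\emph{affine principal minor map} is
$$
\phi_a:\C^{n\times n}\rightarrow\C^{2^n},\qquad A\mapsto (A_I)_{I\subseteq[n]}.
$$

\begin{thm}[Lin--Sturmfels]\label{thm:closure}
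For every $n$, the set $\im\phi_a\subseteq\C^{2^n}$ is closed, both in the
Euclidean topology and in the Zariski topology.
\end{thm}

The difficulty is that matrices with bounded principal minors can have unbounded
entries. Indeed,
\begin{equation}\label{eq:inv}
\phi_a(DAD^{-1})=\phi_a(A)\quad\hbox{for every invertible diagonal matrix $D$.}
\end{equation}
The proof in \cite{LS} therefore replaces the entries by the cycle monomials
$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$. It expresses sums of these monomials in
principal minors by M\"obius inversion, and it decomposes unions of distinct Hamiltonian
cycles into shorter cycles. This shows that the cycle monomials are integral over the ring of
principal minors. Results on images of monomial maps then produce the limit matrix.

We need none of these steps. Among all matrices with given principal minors we
take one of least norm, and we show that these representatives stay bounded. The only
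combinatorial input is that a shortest directed cycle has no chord.
The same argument gives a more general statement.

\begin{thm}\label{thm:subsets}
Let $\mathcal{X}\subseteq\C^{n\times n}$ be closed in the Euclidean topology and
stable under conjugation by positive diagonal matrices.
Then $\phi_a(\mathcal{X})$ is closed in the Euclidean topology.
\end{thm}

For instance, $\mathcal{X}$ may consist of the real matrices, of the nonnegative
matrices, or of the matrices with zeros in prescribed positions.

Section~2 contains the entire proof of Theorem~\ref{thm:closure}.
In Section~3 we prove Theorem~\ref{thm:subsets} and derive two consequences.
The origins of the ideas are discussed in Remark~\ref{rem:sources}. The article
\cite{LS} also finds, by computer, the equations of the image for $n=4$.
We do not revisit those computations.

\section{Shortest Cycles and Smallest Matrices}

In this section we first treat matrices whose principal minors vanish, and then
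reduce Theorem~\ref{thm:closure} to that case. We use the norm
$\|A\|=\max_{i,j}|a_{ij}|$.

\begin{lem}\label{lem:shrink}
Let $B\in\C^{n\times n}$ satisfy $B_I=0$ for all nonempty $I\subseteq[n]$.
Then $\|DBD^{-1}\|<1$ for some positive diagonal matrix $D$.
\end{lem}

\begin{proof}
Form the directed graph on $[n]$ with an edge $i\to j$ whenever $b_{ij}\neq0$.
Loops count as cycles of length one. Suppose that the graph has a directed cycle,
and let $I$ be the vertex set of a shortest one. There is no further edge $i\to j$ with
$i,j\in I$, since together with the part of the cycle from $j$ to $i$ it
would form a shorter cycle. Thus $(b_{ij})_{i,j\in I}$ has exactly one nonzero entry in
each row and each column. This gives $B_I\neq0$, contrary to the hypothesis.

The graph is therefore acyclic. If $h(i)$ denotes the length of a longest directed
path starting at $i$, then $h(i)>h(j)$ for every edge $i\to j$. For
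$D={\rm diag}(t^{h(1)},\ldots,t^{h(n)})$, the entries $t^{h(i)-h(j)}b_{ij}$ of
$DBD^{-1}$ all tend to zero as $t\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $u^{(k)}\in\im\phi_a$ be a sequence converging to $u\in\C^{2^n}$. The fiber
$\phi_a^{-1}(u^{(k)})$ is closed and nonempty, so it contains a matrix $A^{(k)}$ of
least norm. We claim that the numbers $r_k=\|A^{(k)}\|$ are bounded.

If not, pass to a subsequence along which $0<r_k\to\infty$ and the matrices
$A^{(k)}/r_k$, which have norm one, converge to a matrix $B$. For nonempty $I$,
$$
B_I\,=\,\lim_{k\to\infty}\,u^{(k)}_I/r_k^{|I|}\,=\,0 .
$$
Fix $D$ as in Lemma~\ref{lem:shrink}. Then
$$
\lim_{k\to\infty}\,\|DA^{(k)}D^{-1}\|/r_k\,=\,\|DBD^{-1}\|\,<\,1 .
$$
So, for large $k$, the matrix $DA^{(k)}D^{-1}$ has smaller norm than $A^{(k)}$.
By (\ref{eq:inv}) it lies in the same fiber. This contradiction proves the claim.

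Hence a subsequence of the $A^{(k)}$ converges to a matrix $A$, and $\phi_a(A)=u$ by
continuity. Thus $\im\phi_a$ is closed in the Euclidean topology.

The passage to the Zariski topology is the usual one. The image of a complex polynomial
map is constructible by Chevalley's theorem, and the Euclidean and Zariski closures of a
constructible set coincide \cite[Ch.~I, \S8 and \S10]{Mu}.
\end{proof}

\section{Variations on Closure}

We now apply the argument to other families of matrices.

\begin{proof}[Proof of Theorem \ref{thm:subsets}]
In the proof above, take $u^{(k)}\in\phi_a(\mathcal{X})$ and choose $A^{(k)}$ of least
norm in the nonempty closed set $\mathcal{X}\cap\phi_a^{-1}(u^{(k)})$. This set also
contains $DA^{(k)}D^{-1}$, so the $A^{(k)}$ are bounded as before.
The limit $A$ lies in $\mathcal{X}$ because $\mathcal{X}$ is closed.
\end{proof}

The \emph{projective principal minor map} $\phi$ takes a pair $(A,B)$ of complex
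$n{\times}n$-matrices to a vector in $\C^{2^n}$. Its $I$-th coordinate is the
determinant of the matrix whose $i$-th column is that of $A$ for $i\in I$ and that of
$B$ for $i\notin I$. As in \cite[\S4]{LS}, this case reduces to the affine one by symmetry.

\begin{cor}
The cone $\im\phi$ is closed, so it defines a variety in $\PP^{2^n-1}$.
\end{cor}

\begin{proof}
Scaling the first rows of $A$ and $B$ shows that $\im\phi$ is stable under
multiplication by all complex scalars, including $0$. Let $u\neq0$ be a limit of vectors
$\phi(A^{(k)},B^{(k)})$. Exchanging the $i$-th columns of $A$ and $B$ permutes the
coordinates of $\phi(A,B)$ by $I\mapsto I\triangle\{i\}$, so we may assume
$u_\emptyset\neq0$. Then $B^{(k)}$ is invertible for large $k$, and
$$
\phi_a\bigl((B^{(k)})^{-1}A^{(k)}\bigr)\,=\,
\frac{\phi(A^{(k)},B^{(k)})}{\det B^{(k)}}\,\longrightarrow\,\frac{u}{u_\emptyset}.
$$
By Theorem~\ref{thm:closure} we have $u/u_\emptyset=\phi_a(A)=\phi(A,\Id)$ for some $A$.
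Hence $u\in\im\phi$. Being constructible, $\im\phi$ is also Zariski closed.
\end{proof}

Our second consequence is a closure theorem for coordinatewise products of Pl\"ucker
vectors. It is due to Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, whose proof uses
valuated matroid intersection. For an $r{\times}n$-matrix $U$ and an $r$-subset $S$ of
$[n]$, let $p_S(U)$ be the maximal minor with column set $S$.

\begin{cor}
Let $K$ be $\R$ or $\C$, and let $0<r<n$. The vectors
$\psi(U,V)=\bigl(p_S(U)\,p_S(V)\bigr)_S$, where $U,V\in K^{r\times n}$, form a
Euclidean closed set.
\end{cor}

\begin{proof}
The set is stable under multiplication by scalars in $K$. Let $u\neq0$ lie in its closure.
After permuting columns, we may assume $u_{[r]}\neq0$. Multiplying $U$ and $V$ on the left
by the inverses of their first $r{\times}r$-blocks, we see that $u/u_{[r]}$ lies in the
closure of
$$
\mathcal{W}\,=\,\bigl\{\,\psi\bigl((\Id,X),(\Id,Y)\bigr)\,:\,X,Y\in K^{r\times(n-r)}\,\bigr\}.
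$$
So it suffices to show that $\mathcal{W}$ is closed. Label the columns of $X$ and $Y$ by
$r+1,\ldots,n$, and let $\mathcal{X}$ be the set of all matrices
$$
M\,=\,\begin{pmatrix}0&X\\-Y^T&0\end{pmatrix}.
$$
Let $I\subseteq[r]$ and $J\subseteq[n]\setminus[r]$. If $|I|\neq|J|$ then $M_{I\cup J}=0$.
If $|I|=|J|$ then $M_{I\cup J}$ is the product of the minors of $X$ and $Y$ with rows $I$
and columns $J$. This product is the coordinate of $\psi((\Id,X),(\Id,Y))$ indexed by
$S=([r]\setminus I)\cup J$, and each $r$-subset $S$ arises exactly once. Thus
$\mathcal{W}$ is obtained from $\phi_a(\mathcal{X})$ by deleting identically zero
coordinates and relabeling the others. It is closed by Theorem~\ref{thm:subsets}.
\end{proof}

\begin{remark}\label{rem:sources}
Both ingredients of Section~2 are known. The acyclicity in Lemma~\ref{lem:shrink},
restated for the matrix $B+\Id$ whose principal minors all equal $1$, is a lemma of Masuda
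and Panov \cite[Lemma~3.3]{MP}, who credit Dobrinskaya. We take this attribution from
Grinberg and Hamesh \cite{GH}, who also prove a variant of the integrality result of
\cite{LS}, again by decomposing Hamiltonian cycles. Chordless cycles were used to study
principal minors by Engel and Schneider \cite{ES}.

Minimizing a norm under diagonal conjugation is Osborne's matrix balancing \cite{Os}.
For general reductive groups it leads to the minimal vectors of Kempf and Ness \cite{KN}
and, over $\R$, of Richardson and Slodowy \cite{RS}. Rescaling to the unit sphere is a
standard device in that theory. It is the analytic counterpart of Hilbert's theorem
\cite{H} that the invariant ring is integral over the subring generated by any homogeneous
invariants that define the nullcone.

With Lemma~\ref{lem:shrink}, Hilbert's theorem would
give the integrality result of \cite{LS}, but one would still have to lift a point of the
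torus quotient to a matrix. Minimizing over the fibers of $\phi_a$ makes both steps
unnecessary, and no result of invariant theory is used above. We have not found this proof
of Theorem~\ref{thm:closure} in the literature.
\end{remark}

\end{document}
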